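\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,fullpage}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{cond}[thm]{Condition}
\newtheorem{expl}[thm]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\mathrm d}
\newcommand{\bX}{\mathbf X}
\newcommand{\bY}{\mathbf Y}
\newcommand{\bZ}{\mathbf Z}
\newcommand{\bH}{\boldsymbol H}
\newcommand{\XX}{\mathbb X}
\newcommand{\YY}{\mathbb Y}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\gX}{{}_{\mathrm g}\mathbb X}
\newcommand{\gZ}{{}_{\mathrm g}\mathbb Z}

\title{Non-Geometric Rough Calculus on Manifolds\\ from One Taylor Expansion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Armstrong, Brigo, Cass and Rossi Ferrucci proved that a connection on a manifold determines a coordinate-free integral of controlled integrands against $p$-rough paths, $p<3$, geometric or not. We derive their theorem directly from Taylor's formula and the sewing lemma. At any fixed time a controlled integrand is an exact form plus a tensor, and this turns each Riemann summand into an expression that mentions no chart. The same identity gives the invariance of rough differential equations and their extrinsic form, the well-definedness, linearity and isometry of parallel transport, and the equation of Cartan development. We also correct the explosion criterion for development stated in the original preprint.
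\end{abstract}

\section*{Introduction}

A rough path \cite{L98} is an irregular path together with prescribed values for its iterated integrals. These data suffice to integrate controlled paths \cite{Gub04} and to solve rough differential equations (RDEs). If the prescribed integrals obey integration by parts, the rough path is called geometric, and its calculus passes to manifolds as ordinary calculus does. Otherwise, as with It\^o integration, a change of coordinates produces a bracket term.

Armstrong, Brigo, Cass and Rossi Ferrucci \cite{ABCR20} showed that a connection compensates for this term. Their central result, Theorem~3.7 there, is that
\[
\int \bH_\gamma\,\dd\bX^\gamma+\frac12\int H_\gamma\Gamma^\gamma_{\alpha\beta}(X)\,\dd[\bX]^{\alpha\beta}
\]
defines a rough path that is independent of the charts used to compute it. Their proof compares integrals in two charts. It uses a pushforward--pullback formula, itself derived from the rough It\^o formula and the associativity of rough integration. It then applies the Kunita--Watanabe identity and the transformation law of the Christoffel symbols, and cancels the second derivatives of a change of chart against those of its inverse. The corresponding check for RDEs is omitted there. Parallel transport and development require further coordinate computations.

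Our aim is a simpler proof of this theorem, under the same hypotheses. A Riemann summand sees the integrand at one time only. At one time, every controlled integrand is the differential of a function $f$ with a bilinear form $B$ added to its Gubinelli derivative. By Taylor's formula the summand is then, up to a negligible error,
\[
f(X_t)-f(X_s)-\tfrac12\nabla^2f\big([\bX]_{st}\big)+B(\XX_{st}),
\]
and no chart appears in this expression. The proof uses no calculus of rough integrals and transforms no Christoffel symbol. Of the Kunita--Watanabe identity only a one-line local form remains.

The closest earlier idea is \'Emery's characterisation of the It\^o integral by its values on exact forms together with associativity \cite[Proposition 7.34]{E89}. A rough version is considered in \cite[Remark 3.13]{ABCR20} and set aside as awkward to formulate. Freezing time removes the need for associativity. The Taylor step is the one behind the pathwise It\^o formula \cite{Fol81}, \cite[Proposition 5.6]{FH14}.

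A different invariant form of the summand, built from a corrected increment and a covariant derivative of the integrand, is recorded in \cite[Example 3.9]{ABCR20}. To base a proof on it one must verify the transformation laws of both objects, or construct them from a logarithm and a parallelism, as Driver and Semko \cite{DS17} do in the geometric case. We need neither object. Ferrucci \cite{Fer22} integrates one-forms against branched rough paths of any regularity, using bracket extensions and higher-order connection coefficients. Cont \cite{Con26} integrates closed forms along paths with finite $p$-th variation, using geodesic Taylor expansions. Both reach rougher paths than we do, with more machinery.

For equations we combine two known viewpoints. One regards an RDE as a horizontal distribution whose annihilating forms integrate to zero along solutions; compare \cite{CLL12,CDL15}. The other describes solutions by expansions of test functions \cite{Bai19,DS17}. The identity above shows that both agree with the coordinate equations of \cite{ABCR20}, whose semimartingale versions are due to Meyer and \'Emery \cite{Mey82,E90}.

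Sections~\ref{s:rp} and~\ref{s:dg} collect background. Section~\ref{s:main} proves the main theorem, Theorem~\ref{t:main}, and its counterpart for RDEs. The main theorem needs only Lemmas~\ref{l:sew} and~\ref{l:lift}, the definition \eqref{e:flat} and formula \eqref{e:hess}. Section~\ref{s:ext} deduces the extrinsic formulae, and Section~\ref{s:par} treats parallel transport and development. Some global assertions about development in \cite{ABCR20} are false as stated; we give counterexamples and prove a corrected statement. All references to \cite{ABCR20} are to the preprint of July 2020.

\section{Background on rough paths}\label{s:rp}

Fix $p\in[2,3)$ and a control $\omega$ on $[0,T]$, that is, a continuous superadditive function of $s\le t$ that vanishes on the diagonal. Repeated indices are summed. For a path we write $X_{st}=X_t-X_s$, and for a function of two times $\delta A_{sut}=A_{st}-A_{su}-A_{ut}$.

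The symbol $O_k$ denotes a quantity bounded by $C\omega(s,t)^{k/p}$ for $t-s$ small, uniformly on the compact interval under consideration. We write $\approx$ for equality up to $O_3$. In expansions, coefficients are evaluated at time $s$.

\subsection{Sewing and integration}

\begin{lem}[Sewing; {\cite[Lemma 4.2]{FH14}, \cite[Theorem 2.5]{FZ18}}]\label{l:sew}
If $A$ is continuous and $\delta A\approx0$, there is a continuous path $I$, unique up to a constant, with $I_{st}\approx A_{st}$. Its increments are the limits of the Riemann sums of $A$. In particular, a path with $I_{st}\approx0$ is constant.
\end{lem}

A \emph{rough path} in $\R^m$ is a continuous pair $\bX=(X,\XX)$ with $X_{st}=O_1$, $\XX_{st}=O_2$ and Chen's identity $\delta\XX_{sut}=X_{su}\otimes X_{ut}$. Its \emph{bracket}
\begin{equation}\label{e:br}
[\bX]^{\alpha\beta}_{st}=X^\alpha_{st}X^\beta_{st}-\XX^{\alpha\beta}_{st}-\XX^{\beta\alpha}_{st}
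\end{equation}
is symmetric, additive and $O_2$. The rough path is \emph{geometric} if $[\bX]=0$. We put $\gX=\XX+\frac12[\bX]$, and write $\circ\,\dd\bX$ when $\gX$ is used in place of $\XX$.

A \emph{controlled integrand} is a pair $\bH=(H,H')$ of paths, with components in $\R^e$, such that $H_{\beta;st}=H'_{\alpha\beta;s}X^\alpha_{st}+O_2$ and $H'_{st}=O_1$. If also $K_{st}=O_1$, then $\int\bH\,\dd\bX+\int K\,\dd[\bX]$ is defined by sewing
\begin{equation}\label{e:flat}
A_{st}=H_sX_{st}+H'_s\XX_{st}+K_s[\bX]_{st}.
\end{equation}
This is legitimate because $-\delta A_{sut}=(H_{su}-H'_sX_{su})X_{ut}+H'_{su}\XX_{ut}+K_{su}[\bX]_{ut}\approx0$.

The next lemma is standard \cite{Gub04}. We include its proof.

\begin{lem}[Lift]\label{l:lift}
Suppose $Y_{st}=G_sX_{st}+O_2$ and $G_{st}=O_1$. There is a unique rough path $\bY=(Y,\YY)$ with $\YY_{st}\approx G_s^{\otimes2}\XX_{st}$. It satisfies $[\bY]_{st}\approx G_s^{\otimes2}[\bX]_{st}$.
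\end{lem}
\begin{proof}
For $A_{st}=Y_s\otimes Y_{st}+G_s^{\otimes2}\XX_{st}$ we have
\[
\delta A_{sut}=-Y_{su}\otimes Y_{ut}+G_sX_{su}\otimes G_sX_{ut}-(G^{\otimes2})_{su}\XX_{ut}\approx0.
\]
Sew $A$ to a path $J$ and put $\YY_{st}=J_{st}-Y_s\otimes Y_{st}$. Two candidates for $\YY$ differ by an additive $O_3$ function, so they coincide. The last assertion follows from \eqref{e:br} and $Y_{st}^{\otimes2}\approx(G_sX_{st})^{\otimes2}$.
\end{proof}

For a smooth map $g$, the choice $Y=g(X)$, $G=Dg(X)$ defines the \emph{pushforward} $g_*\bX$.

\subsection{Differential equations}

Let $A_\alpha,C_{\alpha\beta}$ be smooth vector fields on an open subset of $\R^n$. A continuous path $Y$ solves $\dd Y=A_\alpha(Y)\,\dd\bX^\alpha+C_{\alpha\beta}(Y)\,\dd[\bX]^{\alpha\beta}$ if it has the \emph{Davie expansion}
\begin{equation}\label{e:davie}
Y^k_{st}\approx A^k_\alpha X^\alpha_{st}+A^h_\alpha\partial_hA^k_\beta\,\XX^{\alpha\beta}_{st}+C^k_{\alpha\beta}[\bX]^{\alpha\beta}_{st}.
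\end{equation}
By \eqref{e:flat} this is the same as solving the integral equation. Lemma~\ref{l:lift} makes $Y$ a rough path. Coefficients depending on $X$ are included by adjoining $X$ to $Y$.

\begin{thm}[{\cite[Theorems 3.2, 3.3 and Lemma 3.4]{Dav08}}]\label{t:flat}
Solutions with the same initial condition agree while both are defined. For each compact subset of the domain there are $\varepsilon,C>0$ such that the solution started in that subset at any time $s$ exists up to time $(s+\varepsilon)\wedge T$, with $|Y_{st}|\le C\omega(s,t)^{1/p}$.
\end{thm}

To obtain this form of Davie's theorem, cut off the coefficients and take $(X,[\bX])$ as the driver. The additional iterated integrals are Young integrals and are $O_3$.

\section{Background on connections}\label{s:dg}

Let $M$ be a smooth manifold and $\nabla$ any connection on its tangent bundle; torsion is allowed. The \emph{Hessian} $\nabla^2f(U,V)=UVf-(\nabla_UV)f$ is a tensor, by the Leibniz rule. In a chart with $\nabla_{\partial_\alpha}\partial_\beta=\Gamma^\gamma_{\alpha\beta}\partial_\gamma$,
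\begin{equation}\label{e:hess}
(\nabla^2f)_{\alpha\beta}=\partial_{\alpha\beta}f-\Gamma^\gamma_{\alpha\beta}\partial_\gamma f.
\end{equation}

For equations we use the following setting, taken from \cite[\S5]{ABCR20}. Let $\pi\colon E\to M$ be a fibre bundle and $\widetilde\nabla$ a connection on the tangent bundle of $E$. Let $F(y)\colon T_{\pi(y)}M\to T_yE$ be a smooth field of linear maps with $T\pi\circ F=\mathrm{id}$. Product coordinates on $E$ are written $(y^K)=(x^\gamma,y^k)$, with capital indices running over both groups.

Let $W(U,V)$ be the symmetric part of $F\nabla_UV-\widetilde\nabla_{FU}FV$. It is tensorial in $U$ and $V$, since the two Leibniz terms cancel. (It is the symmetrisation of the tensor $\widetilde F$ of \cite{ABCR20}.) In a chart we obtain vector fields on $E$,
\[
V_\alpha=F\partial_\alpha=\partial_\alpha+F^k_\alpha\partial_k,\qquad W_{\alpha\beta}=W(\partial_\alpha,\partial_\beta).
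\]
By the definitions, after symmetrising in $\alpha,\beta$,
\begin{equation}\label{e:W}
\widetilde\nabla^2f(V_\alpha,V_\beta)=\big(V_\alpha V_\beta+W_{\alpha\beta}-\Gamma^\gamma_{\alpha\beta}V_\gamma\big)f.
\end{equation}

\section{Rough integration and RDEs on manifolds}\label{s:main}

\subsection{The integral}

The two definitions below are those of \cite{ABCR20}.

\begin{defn}[Rough paths and integrands on $M$]
A rough path $\bX$ on $M$ is a continuous path $X$ with a rough path above $\varphi(X)$ on each compact interval that $X$ spends in a chart $\varphi$. These local rough paths correspond under pushforward by changes of chart. A controlled integrand $\bH$ is a controlled integrand in each such chart, subject to
\begin{equation}\label{e:comp}
H_{\bar\gamma}=H_\gamma\,\partial_{\bar\gamma}\varphi^\gamma,\qquad
H'_{\bar\alpha\bar\beta}=H'_{\alpha\beta}\,\partial_{\bar\alpha}\varphi^\alpha\partial_{\bar\beta}\varphi^\beta+H_\gamma\,\partial_{\bar\alpha\bar\beta}\varphi^\gamma,
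\end{equation}
where barred indices refer to a second chart.
\end{defn}

It suffices to give these data in charts covering the path, since the rules determine the rest. A one-form $\sigma$ gives the integrand $(\sigma_\beta(X),\partial_\alpha\sigma_\beta(X))$. By Lemma~\ref{l:lift}, $\XX_{st}$ and $[\bX]_{st}$ are well-defined elements of $(T_{X_s}M)^{\otimes2}$ up to $O_3$.

\begin{defn}[Rough integral]\label{d:int}
Partition $[0,T]$ into intervals on each of which $X$ stays in one chart. On each interval sew
\begin{equation}\label{e:Xi}
\Xi_{st}(\bH)=H_\gamma X^\gamma_{st}+H'_{\alpha\beta}\XX^{\alpha\beta}_{st}+\tfrac12H_\gamma\Gamma^\gamma_{\alpha\beta}[\bX]^{\alpha\beta}_{st},
\end{equation}
which has the form \eqref{e:flat}. Concatenate the results to obtain $I=\int_0^\cdot\bH\,\dd_\nabla\bX$.
\end{defn}

\begin{thm}[Main theorem; {\cite[Theorem 3.7]{ABCR20}}]\label{t:main}
The path $I$ is independent of the partition and of the charts. It has a unique second-order part $\mathbb I$ such that $\mathbb I_{st}\approx H_s^{\otimes2}\XX_{st}$ in every chart.
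\end{thm}

\begin{proof}
Fix a chart $\varphi$. For each time $s$ define a function $f$ on its domain, and a bilinear form $B$ on $T_{X_s}M$, by
\[
f=H_{\gamma;s}\,\varphi^\gamma,\qquad B=H'_{\alpha\beta;s}\,\dd\varphi^\alpha\otimes\dd\varphi^\beta.
\]
The rule \eqref{e:comp} says exactly that, in \emph{every} chart,
\begin{equation}\label{e:rep}
H_{\gamma;s}=\partial_\gamma f(X_s),\qquad H'_{\alpha\beta;s}=\partial_{\alpha\beta}f(X_s)+B_{\alpha\beta}.
\end{equation}
Insert this in \eqref{e:Xi}, and use \eqref{e:br} and the symmetry of $\partial_{\alpha\beta}f$. In every chart,
\[
\Xi_{st}(\bH)=\Big(\partial_\gamma f\,X^\gamma_{st}+\tfrac12\partial_{\alpha\beta}f\,X^\alpha_{st}X^\beta_{st}\Big)-\tfrac12\big(\partial_{\alpha\beta}f-\Gamma^\gamma_{\alpha\beta}\partial_\gamma f\big)[\bX]^{\alpha\beta}_{st}+B_{\alpha\beta}\XX^{\alpha\beta}_{st}.
\]
By Taylor's formula and \eqref{e:hess},
\begin{equation}\label{e:key}
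\boxed{\;\Xi_{st}(\bH)\approx f(X)_{st}-\tfrac12\nabla^2f\big([\bX]_{st}\big)+B(\XX_{st}).\;}
\end{equation}
The error is uniform in $s$, because $f$ is a combination of the fixed functions $\varphi^\gamma$ with bounded coefficients. Up to $O_3$, the right side does not depend on the chart in which $\Xi$ was computed. By Lemma~\ref{l:sew}, two charts therefore give the same increments of $I$ on any interval where both apply. Two partitions are compared on their common refinement.

Finally, $I_{st}=H_sX_{st}+O_2$, so Lemma~\ref{l:lift} supplies $\mathbb I$ in each chart. These lifts agree on overlaps by uniqueness, since $H_s^{\otimes2}\XX_{st}$ is chart-independent up to $O_3$. Chen's identity joins them uniquely into a rough path on $[0,T]$.
\end{proof}

We say that $(f,B)$ \emph{represents} $\bH$ at time $s$ if \eqref{e:rep} holds. The computation of \eqref{e:key} applies to any representing pairs with $B$ bounded and $f$ bounded in $C^3$ near $X_s$. For smooth functions $g,h$, the form $g\,\dd h$ is represented by $(g(X_s)h,\ \dd g\otimes\dd h)$. Hence
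\begin{equation}\label{e:gdh}
\Xi_{st}(g\,\dd h)\approx g(X_s)\Big(h(X)_{st}-\tfrac12\nabla^2h\big([\bX]_{st}\big)\Big)+(\dd g\otimes\dd h)(\XX_{st}).
\end{equation}

\subsection{Equations}

Let $N$ be a second manifold with connection, and let $F(y,x)\colon T_xM\to T_yN$ be a smooth field of linear maps. In \cite{ABCR20} the equation $\dd_N\bY=F(Y,X)\,\dd_M\bX$ means that, in charts,
\begin{equation}\label{e:rde}
\dd Y^k=F^k_\gamma\,\dd\bX^\gamma+\tfrac12\big(F^k_\gamma\Gamma^\gamma_{\alpha\beta}-{}^N\Gamma^k_{ij}F^i_\alpha F^j_\beta\big)\dd[\bX]^{\alpha\beta}.
\end{equation}
In the bundle setting of Section~\ref{s:dg}, the corresponding equation for a path $Y$ in $E$ is
\begin{equation}\label{e:brde}
\pi(Y)=X,\qquad \dd Y^k=F^k_\gamma\,\dd\bX^\gamma+\tfrac12\big(F^k_\gamma\Gamma^\gamma_{\alpha\beta}-\widetilde\Gamma^k_{IJ}F^I_\alpha F^J_\beta\big)\dd[\bX]^{\alpha\beta}.
\end{equation}
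We impose the hypothesis of \cite[Theorem 5.5]{ABCR20}.

\begin{cond}\label{c:vert}
The fields $W_{\alpha\beta}$ are vertical, or $\bX$ is geometric.
\end{cond}

Equation \eqref{e:rde} is the case $E=M\times N$ of \eqref{e:brde}, with the product connection and the field $(\mathrm{id},F)$. Condition~\ref{c:vert} then always holds, since $\widetilde\nabla_{V_\alpha}V_\beta$ projects to $\nabla_{\partial_\alpha}\partial_\beta$. So one theorem covers both equations. For a function $f$ on $E$ put
\[
L_{st}f=X^\alpha_{st}\,V_\alpha f+\gX^{\alpha\beta}_{st}\,V_\alpha V_\beta f+\tfrac12[\bX]^{\alpha\beta}_{st}\,W_{\alpha\beta}f.
\]
For a coordinate function, \eqref{e:W} and \eqref{e:hess} give
\begin{equation}\label{e:Ly}
L_{st}y^K=F^K_\alpha X^\alpha_{st}+V_\alpha F^K_\beta\,\XX^{\alpha\beta}_{st}+\tfrac12\big(F^K_\gamma\Gamma^\gamma_{\alpha\beta}-\widetilde\Gamma^K_{IJ}F^I_\alpha F^J_\beta\big)[\bX]^{\alpha\beta}_{st}.
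\end{equation}
Thus the Davie expansion of \eqref{e:brde} is $Y^k_{st}\approx L_{st}y^k$.

\begin{thm}\label{t:rde}
Assume Condition~\ref{c:vert}. Let $Y$ be a continuous path above $X$, on a compact interval that it spends in one product chart. The following are equivalent.
\begin{enumerate}
\item[(a)] $Y$ solves \eqref{e:brde} in this chart.
\item[(b)] $Y_{st}=F(Y_s)X_{st}+O_2$, and the lift $\bY$ satisfies $\int\theta\,\dd_{\widetilde\nabla}\bY=0$ for every one-form $\theta$ defined near the path with $\theta\circ F=0$.
\item[(c)] $f(Y)_{st}\approx L_{st}f(Y_s)$ for every smooth $f$ defined near the path.
\end{enumerate}
In particular, \eqref{e:rde} and \eqref{e:brde} are independent of the charts, at both levels of the rough path.
\end{thm}

\begin{proof}
Increments transform as vectors up to $O_2$, and the lifts in different charts are compatible by uniqueness in Lemma~\ref{l:lift}. So (b) is chart-independent, by Theorem~\ref{t:main}.

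Each of (a), (b), (c) implies $Y_{st}=F(Y_s)X_{st}+O_2$, so we may assume this. Then $\YY\approx F^{\otimes2}\XX$ and $[\bY]\approx F^{\otimes2}[\bX]$. Write $\widetilde\Xi$ for \eqref{e:Xi} along $\bY$. By \eqref{e:W} and Condition~\ref{c:vert}, $\widetilde\nabla^2x^\gamma([\bY])\approx-\Gamma^\gamma_{\alpha\beta}[\bX]^{\alpha\beta}$. Hence \eqref{e:gdh} and \eqref{e:W} give
\begin{align*}
\widetilde\Xi_{st}(\dd f)&\approx f(Y)_{st}-\tfrac12\big(V_\alpha V_\beta+W_{\alpha\beta}-\Gamma^\gamma_{\alpha\beta}V_\gamma\big)f\,[\bX]^{\alpha\beta}_{st},\\
\widetilde\Xi_{st}(V_\gamma f\,\dd x^\gamma)&\approx V_\gamma f\,\big(X^\gamma_{st}+\tfrac12\Gamma^\gamma_{\alpha\beta}[\bX]^{\alpha\beta}_{st}\big)+V_\alpha V_\beta f\,\XX^{\alpha\beta}_{st}.
\end{align*}
The form $\theta_f=\dd f-V_\gamma f\,\dd x^\gamma$ annihilates $F$, and subtraction yields
\begin{equation}\label{e:theta}
\widetilde\Xi_{st}(\theta_f)\approx f(Y)_{st}-L_{st}f.
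\end{equation}
This proves (b)$\Rightarrow$(c). Taking $f=y^k$ proves (c)$\Rightarrow$(a).

If (a) holds, then $\widetilde\Xi(\theta_{y^k})\approx0$ by \eqref{e:theta}. Any $\theta$ annihilating $F$ equals $g_k\theta_{y^k}$, where $g_k=\theta(\partial_k)$. The product rule in \eqref{e:Xi} gives
\[
\widetilde\Xi_{st}(\theta)=g_k\,\widetilde\Xi_{st}(\theta_{y^k})+(\dd g_k\otimes\theta_{y^k})(\YY_{st})\approx0,
\]
because $\YY\approx F^{\otimes2}\XX$. This proves (b).
\end{proof}

\begin{cor}\label{c:exist}
Under Condition~\ref{c:vert}, each initial point above $X_0$ determines a unique maximal solution of \eqref{e:brde}. Either it is defined on $[0,T]$, or it is defined on some $[0,S)$ and eventually leaves every compact set. The same holds for \eqref{e:rde}.

Moreover, let $\bar F(y,x)\colon T_xM\to T_yE$ be any smooth field with $\bar F(y,\pi(y))=F(y)$. The solution of \eqref{e:rde} with $N=E$ and field $\bar F$, started above $X_0$, is the solution of \eqref{e:brde}. It therefore lies above $X$ and is independent of the extension $\bar F$.
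\end{cor}

\begin{proof}
Theorems~\ref{t:flat} and~\ref{t:rde} give a unique maximal solution. Let $S$ be the supremum of its domain, and suppose $Y_{t_n}\to y$ with $t_n\uparrow S$. In a chart about $y$, Theorem~\ref{t:flat} continues $Y$ to time $(t_n+\varepsilon)\wedge T$, with $\varepsilon$ independent of $n$. This forces the domain to be $[0,T]$.

By the chain rule, $V_\alpha F^K_\beta=\partial_{x^\alpha}\bar F^K_\beta+\bar F^I_\alpha\partial_{y^I}\bar F^K_\beta$ at $(y,\pi(y))$. So, by \eqref{e:Ly}, statement (c) for all coordinates $y^K$ is the Davie expansion of \eqref{e:rde} for $\bar F$. Uniqueness and the alternative just proved identify the two maximal solutions.
\end{proof}

This contains the well-definedness theorem \cite[Theorem 5.5]{ABCR20}. Its second form, $\dd Y=V_\alpha(Y)\circ\dd\bX^\alpha+\frac12W_{\alpha\beta}(Y)\,\dd[\bX]^{\alpha\beta}$, is (c) for coordinate functions.

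\section{The extrinsic formulae}\label{s:ext}

Let $\imath\colon M\hookrightarrow\R^d$ be a submanifold with its Levi-Civita connection, and let $\Pi$ be the nearest-point retraction of a tubular neighbourhood onto $M$. Along $M$, $P=D\Pi$ is the orthogonal projection onto $TM$, and $\nabla_UV=PD_UV$. Consequently, for tangent fields $U,V$,
\begin{equation}\label{e:Pi}
D^2(f\circ\Pi)(U,V)=UVf-(PD_UV)f=\nabla^2f(U,V).
\end{equation}
The constrained rough paths of \cite{ABCR20} are those fixed by $\Pi_*$, that is, those of the form $\imath_*\bX$. We denote $\imath_*\bX$ again by $\bX$ and use ambient indices. The pullback $g^*\bH$ by a smooth map is defined by \eqref{e:comp} with $g$ in place of the change of chart. If $(f,B)$ represents $\bH$, then $(f\circ g,g^*B)$ represents $g^*\bH$, by the chain rule.

\begin{thm}[{\cite[Theorems 4.9 and 4.11]{ABCR20}}]
\leavevmode
\begin{enumerate}
\item For each ambient controlled integrand, $\int\Pi^*\bH\,\dd\bX=\int\imath^*\bH\,\dd_\nabla\bX$ as rough paths.
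\item Let $N\subseteq\R^e$ be a second submanifold, with retraction ${}^N\Pi$. Let the smooth matrix field $F(y,x)$ map $T_xM$ into $T_yN$. For an initial point in $N$, the solution of \eqref{e:rde}, viewed in $\R^e$, is the solution of
\begin{equation}\label{e:ext}
\dd Y^k=F^k_cP^c_a\,\dd\bX^a+\tfrac12\,\partial_{ij}{}^N\Pi^k\,F^i_aF^j_b\,\dd[\bX]^{ab}.
\end{equation}
Hence the latter is constrained to $N$ and depends only on the restrictions $F(y,x)|_{T_xM}$. If $\bX$ is geometric, so is $\bY$, and $\dd Y=F\,\dd\bX$.
\end{enumerate}
\end{thm}

\begin{proof}
Both $\XX_{st}$ and $[\bX]_{st}$ lie in $(T_{X_s}M)^{\otimes2}$ up to $O_3$. By \eqref{e:Pi}, the right side of \eqref{e:key} is therefore the same for the two integrals in part 1. Both second-order parts are $\approx H^{\otimes2}\XX$.

For part 2, apply Theorem~\ref{t:rde}(b) to the form $\dd y^k-F^k_c\,\dd x^c$ on $M\times N$. By \eqref{e:gdh} and \eqref{e:Pi},
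\[
Y^k_{st}-\tfrac12\partial_{ij}{}^N\Pi^kF^i_aF^j_b[\bX]^{ab}_{st}\approx F^k_c\big(X^c_{st}-\tfrac12\partial_{ab}\Pi^c[\bX]^{ab}_{st}\big)+\big(\partial_aF^k_c+F^i_a\partial_iF^k_c\big)\XX^{ac}_{st}.
\]
With Lemma~\ref{l:lift}, this gives the assertion about geometric paths. In general, Taylor's formula for $X=\Pi(X)$ turns the first parenthesis into $P^c_aX^a_{st}+\partial_aP^c_b\XX^{ab}_{st}$. Since $P$ may be inserted in either slot of $\XX$, we obtain the Davie expansion of \eqref{e:ext}. The two solutions agree by uniqueness, and both second-order parts are $\approx F^{\otimes2}\XX$. Their lifetimes agree by Corollary~\ref{c:exist}, because $N$ is closed in its tubular neighbourhood.
\end{proof}

\section{Parallel transport and development}\label{s:par}

Now let $E$ be a vector bundle. Call a vector field on $E$ \emph{linear} if it maps fibrewise linear functions to fibrewise linear functions. For the $V_\alpha$ and for vertical fields, this means that the fibre components are linear in $(y^k)$. The following is assumed throughout this section.

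\begin{cond}\label{c:lin}
The $V_\alpha$ are linear. Unless the driver is geometric, the $W_{\alpha\beta}$ are vertical and linear.
\end{cond}

\begin{thm}[{\cite[Theorems 5.12 and 5.24]{ABCR20}}]\label{t:par}
Solutions of \eqref{e:brde} are global, and the flow maps $\Phi_{ts}\colon E_{X_s}\to E_{X_t}$ are linear isomorphisms. Let $q(y)=\langle y,y\rangle$ for a fibre metric. Suppose that $V_\alpha q=0$, and that either $W_{\alpha\beta}q=0$ or $\bX$ is geometric. Then the $\Phi_{ts}$ are isometries.
\end{thm}

\begin{proof}
The function $L_{st}y^k$ is fibrewise linear, so linear combinations of solutions are solutions. Near any given time, fix a trivialisation. By Theorem~\ref{t:flat}, the solutions started at time $s$ from its basis vectors exist for a time independent of $s$, and they form a matrix $\mathrm{id}+O_1$. By compactness of $[0,T]$, the map $\Phi_{ts}$ is thus defined, linear and invertible whenever $t-s$ is small. Composing finitely many such maps proves the first assertion. For the second, Theorem~\ref{t:rde}(c) gives $q(Y)_{st}\approx0$, so $q(Y)$ is constant.
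\end{proof}

\emph{Parallel transport} is the case in which $E=TM$ and $F$ is the horizontal lift, $F^\gamma_\alpha=-\Gamma^\gamma_{\alpha\beta}y^\beta$ in the fibre directions. Write $W^\gamma_{\alpha\beta\delta}y^\delta$ for the fibre components of $W_{\alpha\beta}$. Then $V_\alpha q=0$ says that $\nabla$ is metric, and $W_{\alpha\beta}q=0$ says that $W_{\alpha\beta}(y)\perp y$. These are the hypotheses of the isometry theorem in \cite{ABCR20}.

Fix $o\in M$. A \emph{frame} is an isomorphism $u\colon T_oM\to T_xM$, with coordinates $(x^\gamma,u^\gamma_a)$. The fields $V_\alpha$ and $W_{\alpha\beta}$ act on frames column by column. A path of frames $U$ above $X$ is \emph{parallel} if each column is, that is, if $(U^\gamma_a)_{st}\approx L_{st}u^\gamma_a$.

In that case $(U^\gamma_a)_{st}=-\Gamma^\gamma_{\alpha\beta}U^\beta_aX^\alpha_{st}+O_2$. Inverting the matrix shows that $H=U^{-1}$ is controlled, with $H'_{\alpha\beta}=H_\gamma\Gamma^\gamma_{\alpha\beta}$. In every chart this pair is represented by $(f,-\nabla^2f)$, for any $f$ with $\dd f(X_s)=U_s^{-1}$. It therefore satisfies \eqref{e:comp}, and
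\begin{equation}\label{e:anti}
\Xi_{st}(U^{-1})=(U_s^{-1})_\gamma\big(X^\gamma_{st}+\Gamma^\gamma_{\alpha\beta}\,\gX^{\alpha\beta}_{st}\big).
\end{equation}

\begin{defn}[Development \cite{ABCR20}]
Let $X_0=o$ and let $U$ be parallel with $U_0=\mathrm{id}$. The rough path $\bZ=\int U^{-1}\dd_\nabla\bX$ in $T_oM$ is the \emph{antidevelopment} of $\bX$, and $\bX$ is a \emph{development} of $\bZ$.
\end{defn}

\begin{thm}\label{t:dev}
Let $\bZ$ be a rough path in $T_oM$ on $[0,T]$ with $Z_0=0$. For a path of frames $U$ above a path $X$, on any subinterval, the following are equivalent.
\begin{enumerate}
\item[(a)] There is a rough path $\bX$ above $X$ along which $U$ is parallel and $\dd\bZ=U^{-1}\dd_\nabla\bX$.
\item[(b)] In charts,
\begin{equation}\label{e:dev}
\begin{aligned}
\dd X^\gamma&=U^\gamma_a\circ\dd\bZ^a=U^\gamma_a\,\dd\bZ^a-\tfrac12\Gamma^\gamma_{\alpha\beta}U^\alpha_aU^\beta_b\,\dd[\bZ]^{ab},\\
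\dd U^\gamma_c&=-\Gamma^\gamma_{\alpha\beta}U^\alpha_aU^\beta_c\circ\dd\bZ^a+\tfrac12W^\gamma_{\alpha\beta\delta}U^\alpha_aU^\beta_bU^\delta_c\,\dd[\bZ]^{ab}.
\end{aligned}
\end{equation}
\end{enumerate}
In this case $\XX_{st}\approx U_s^{\otimes2}\ZZ_{st}$.

Consequently $\bZ$ has a unique maximal development, and every rough path starting at $o$ is recovered by developing its antidevelopment. If the maximal development is not defined on $[0,T]$, then $U$ leaves every compact set of frames. If moreover the isometry hypotheses of Theorem~\ref{t:par} hold, then $X$ leaves every compact subset of $M$. Under those hypotheses, development on a compact manifold is global.
\end{thm}

\begin{proof}
Both (a) and (b) give $X_{st}=U_sZ_{st}+O_2$ and $U_{st}=O_1$. Under (a), $\ZZ\approx(U^{-1})^{\otimes2}\XX$, so $\bX$ is the lift of $X$ relative to $\bZ$ given by Lemma~\ref{l:lift}. Under (b), define $\bX$ to be this lift. In both cases $U_s^{\otimes2}$ carries $\ZZ,[\bZ],\gZ$ to $\XX,[\bX],\gX$, up to $O_3$.

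The vector fields multiplying $\circ\,\dd\bZ^a$ in \eqref{e:dev} are $\mathscr H_a=u^\alpha_aV_\alpha$. Since $V_\alpha u^\gamma_b=-\Gamma^\gamma_{\alpha\beta}u^\beta_b$,
\[
\mathscr H_a\mathscr H_b=u^\alpha_au^\beta_b\big(V_\alpha V_\beta-\Gamma^\gamma_{\alpha\beta}V_\gamma\big).
\]
Applied to $x^\gamma$, this shows that the two forms of the first equation agree. It also shows that the Davie expansion of \eqref{e:dev}, for any frame coordinate $f$, is
\[
f(U)_{st}\approx L_{st}f+R^\gamma_{st}V_\gamma f,\qquad R^\gamma_{st}=U^\gamma_aZ^a_{st}-X^\gamma_{st}-\Gamma^\gamma_{\alpha\beta}\,\gX^{\alpha\beta}_{st}.
\]
For $f=x^\gamma$ this says $R\approx0$. Given $R\approx0$, for $f=u^\gamma_a$ it says that $U$ is parallel. For parallel $U$, \eqref{e:anti} shows that $R\approx0$ is equivalent to $Z_{st}\approx\Xi_{st}(U^{-1})$. Hence (a) and (b) are equivalent.

Since (a) involves no chart, \eqref{e:dev} is chart-independent. The first paragraph of the proof of Corollary~\ref{c:exist} now applies on the frame bundle. It gives a unique maximal solution, which is global or leaves every compact set. By Theorem~\ref{t:par}, any development carries a parallel frame for as long as it is defined. So the maximal solution projects to the maximal development. Finally, the isometric frames above a compact subset of $M$ form a compact set.
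\end{proof}

Theorem~\ref{t:dev} contains the characterisation of development in \cite[Theorem 5.19]{ABCR20}. That theorem also asserts, with no metric hypothesis, that a development can end early only by leaving every compact subset of $M$, and hence is global when $M$ is compact. This fails for the classical incomplete affine structure on the circle.

\begin{expl}[Explosion on a compact manifold]
Let $M=\R/\mathbb Z$ and $\Gamma^1_{11}=-1$. Let $Z_t=t$ on $[0,2]$, with its geometric lift. Equation \eqref{e:dev} becomes $\dot X=U$, $\dot U=U^2$, with $X_0=0$ and $U_0=1$. Thus
\[
U_t=\frac1{1-t},\qquad X_t=-\log(1-t)\bmod1,
\]
and $X$ has no limit as $t\uparrow1$.

The further assertion there, that every exploding rough path is the development of one defined on all of $[0,T]$, also fails. On $M=\R$ with the flat connection, development of geometric rough paths is the identity.
\end{expl}

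\section*{Conclusions and further directions}

The invariance of the non-geometric rough integral reduces to the single expansion \eqref{e:key}. Applying that expansion to forms that annihilate a distribution gives the invariance of RDEs. Well-definedness, linearity and isometry of parallel transport then follow by testing against coordinates, linear functions and the squared norm.

The argument uses $p<3$, where an integrand carries one derivative and so differs from an exact form by a single tensor. It would be interesting to know whether a similar decomposition of higher jets shortens the proof of the transfer principle of \cite{Fer22}.

\end{document}
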